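\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\pf}{\noindent\textit{Proof}: }

\title{Defect and effective degrees for arbitrary extensions of valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{defect, valued fields, key polynomials, effective degree}
\subjclass[2020]{13A18, 12J10, 12J20}

\begin{document}
\begin{abstract}
The defect of a finite simple extension of valued fields is the product of the effective degrees of its limit key polynomials. We remove both hypotheses. The defect $d$ of an arbitrary extension, of any rank and transcendence degree, is measured on its finite dimensional subspaces. We prove that it is given by products of effective degrees, so that it is infinite or a power of the residue characteristic exponent. It follows that, for any valuation of a polynomial ring over a henselian field, the limit monomials have density $1-1/d$. Over a defectless field, this density is $0$ or $1$.
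\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The defect measures the part of an extension of valued fields which is not seen by the value groups and the residue fields. Key polynomials locate it in the limit steps. For a finite simple extension of a henselian field, M.~Vaqui\'e \cite{Vdef} showed that it is the product of the jumps of degree at these steps, and J.-C.~San Saturnino \cite{SS} expressed it as the product of the effective degrees of the limit key polynomials. E.~Nart and J.~Novacoski \cite{NN} proved that effective degrees are invariant under henselization, which gives the formula over any valued field. See \cite{DB} for recent applications.

Less is known about other extensions. Finite extensions split into simple ones. For function fields without transcendence defect, F.-V.~Kuhlmann and A.~Naseem \cite{KN} study the defect over a suitable rational subfield. For an arbitrary extension $F$ of a henselian field $K$, the natural invariant is:
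\[d(F|K)=\sup_V\frac{\dim_KV}{\dim_{\gr K}\gr V},\]
where $V$ runs over the non-zero finite dimensional $K$-subspaces of $F$. It is a graded form of the vector space defect, introduced by B.~Green, M.~Matignon and F.~Pop \cite{GMP} for residually transcendental function fields of one variable. The extensions with $d(F|K)=1$ are the separated, or vs-defectless, extensions (see \cite{CKR}). In the presence of transcendence defect this invariant is not multiplicative, so it cannot be computed one generator at a time. It is not even clear that it is an integer.

Our purpose is to prove the defect formula for every extension $F|K$. A continuous family of linear key polynomials over $K$ has an effective degree over $K$ and another one over $F$. Let $\delta$ be their quotient. We show that adjoining a generic limit of the family to both fields divides the defect exactly by $\delta$, and that a finite defect disappears after finitely many such steps. This gives (Theorem \ref{main}):
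\[d(F|K)=\delta_1\delta_2\cdots\delta_n,\]
while for an infinite defect these products are unbounded. In particular Ostrowski's lemma holds for all extensions: $d(F|K)$ is infinite or a power of the residue characteristic exponent. No assumption is made on the rank, the characteristic, the transcendence degree or the number of generators. We do not improve the local uniformization theorem of \cite{SS}.

\medskip
The first section defines the defect of an arbitrary extension.

The second section collects the properties of the effective degree along a continuous family. They go back to A.~Ostrowski and I.~Kaplansky \cite{Kap}, and we include the short proofs.

In the third section we adjoin generic limits and compare the graded spaces before and after. The valuation of a generic limit is the one usually attached to a pseudo-convergent sequence (see \cite{PS}).

The fourth section contains the defect formula. An example of F.~Delon shows that the auxiliary variables cannot be avoided.

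In the fifth section we return to polynomials over $K$. In several variables, we show that the monomials at which a limit process occurs have density $1-1/d$. In one variable, we extend the formula of \cite{SS}, in its original form, to all valuations of $K[X]$.

In the last section we show that $d(F|K)$ is the usual defect for function fields without transcendence defect. We then prove that every finite defect is the defect of a finite extension of $K$. Thus, over a defectless field, every extension has defect $1$ or $\infty$.

\medskip
\noindent\textbf{Notation.} All valuations are written $v$. The value group of $K$ is $vK$, and $p$ is the characteristic exponent of its residue field, so that $p=1$ in residue characteristic zero. Algebraic closures $\overline K$, henselizations $K^h$ and composita are taken inside an algebraically closed valued field $\Omega$ containing the fields under consideration. If $U$ and $W$ are subspaces, $UW$ is the span of the products of their elements. Degrees and indices may be equal to $\infty$.

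\section{Graded algebras and defect of an arbitrary extension}

Let $F|K$ be an extension of valued fields. For a $K$-subspace $V$ of $F$, put:
\[\gr V=\bigoplus_{\beta\in vF}\{f\in V\mid vf\geqslant\beta\}/\{f\in V\mid vf>\beta\},\]
and let $\ini f$ be the image of $f\neq0$. The non-zero homogeneous elements of $\gr K$ are invertible, so $\gr V$ is a free $\gr K$-module.

\begin{defi}
Non-zero elements $e_1,\dots,e_r$ of $F$ are \textbf{independent over} $\boldsymbol K$ if $v(\sum c_je_j)=\min_jv(c_je_j)$ for all $c_1,\dots,c_r\in K$. We write $\rho_K(V)$ for the greatest number of elements of $V$ which are independent over $K$.
\end{defi}

Independence means that the $\ini e_j$ are linearly independent over $\gr K$. Hence $\rho_K(V)=\dim_{\gr K}\gr V\leqslant\dim_KV$.

\begin{defi}\label{defect}
If $K$ is henselian, the \textbf{defect} of $F|K$ is:
\[d(F|K)=\sup\left\{\frac{\dim_KV}{\rho_K(V)}\ \middle|\ V\subset F,\ 0<\dim_KV<\infty\right\}.\]
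If $K$ is not henselian, we put $d(F|K)=d(F^h|K^h)$.
\end{defi}

\begin{rem}
We will see in Corollary \ref{sandwich} that this is the classical defect when $F|K$ is finite. Until then we only use one consequence of Ostrowski's lemma: the degree of a finite immediate extension of a henselian field is a power of $p$.
\end{rem}

\section{Continuous families and effective degree}

\begin{defi}
A \textbf{continuous family} over $K$ is a family $\mathcal C=(c_i)_{i\in I}$ of elements of $K$, indexed by a non-empty totally ordered set without last element, such that $v(c_j-c_i)=\gamma_i$ for all $i<j$, where $(\gamma_i)$ is strictly increasing in $vK$. An element $a$ of a valued extension of $K$ is a \textbf{limit} of $\mathcal C$ if $v(a-c_i)\geqslant\gamma_i$ for all $i$.
\end{defi}

In other words, $\mathcal C$ is a pseudo-convergent sequence, and the $X-c_i$ are linear key polynomials with values $\gamma_i$. The element $\tau_i=\ini(c_i-c_j)$ of $\gr K$ does not depend on $j>i$.

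Let $M$ be a valued extension of $K$. For $g\in M[X]\setminus\{0\}$, let $\delta(g)$ be the number of roots of $g$ in $\overline M$ which are limits of $\mathcal C$, counted with multiplicity. For large $i$, this is the number of roots $b$ with $v(b-c_i)\geqslant\gamma_i$. By the Newton polygon, it is therefore the greatest $k$ which minimizes $v(g_k)+k\gamma_i$ in the expansion $g=\sum g_k(X-c_i)^k$. Thus $\delta(g)$ is the stable \textbf{effective degree} of $g$ in the sense of \cite{SS}.

\begin{lem}\label{eval}
There is a non-zero homogeneous element $u_g\in\gr M$ such that, for large $i$:
\[\ini g(c_i)=u_g\,\tau_i^{\delta(g)}.\]
If $\delta(g)=0$, then for large $k$ we have $\ini g(y)=u_g$ whenever $v(y-c_k)\geqslant\gamma_k$. This holds in particular for every limit $y$.
\end{lem}
\pf Factor $g$ over $\overline M$. If a root $b$ is a limit, then $\ini(c_i-b)=\tau_i$. Otherwise $v(b-c_k)<\gamma_k$ for large $k$, and then $\ini(y-b)=\ini(c_k-b)$ whenever $v(y-c_k)\geqslant\gamma_k$. This gives both formulas with $u_g\in\gr\overline M$. The first one shows that $u_g\in\gr M$.\qed

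\medskip
So $vg(c_i)=\beta_g+\delta(g)\gamma_i$ for large $i$, with $\beta_g\in vM$, and this relation determines $\delta(g)$.

\begin{defi}
A \textbf{limit key polynomial} of $\mathcal C$ over $M$ is a monic $P\in M[X]$ of least degree with $\delta(P)>0$. We put $\delta_M=\delta_M(\mathcal C)=\delta(P)$, and $\delta_M=0$ if there is no such polynomial.
\end{defi}

Note that $\delta_M=0$ if and only if $\mathcal C$ has no limit in $\overline M$.

\begin{lem}\label{basic}\
\begin{enumerate}
\item For every non-zero $g\in M[X]$, $\delta(g)$ is a multiple of $\delta_M$. Hence $\delta_M$ does not depend on $P$, and $\delta_M\mathbb Z\subset\delta_{M'}\mathbb Z$ if $M\subset M'$.
\item If $vt$ is not torsion modulo $vM$, then $\delta_{M(t)}=\delta_M$.
\item If $M$ is henselian and $\delta_M>0$, all the roots of $P$ are limits and $\delta_M=\deg P$ is a power of $p$. In particular, $\delta_M=1$ if and only if $\mathcal C$ has a limit in $M$.
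\end{enumerate}
\end{lem}
\pf Two functions $i\mapsto\beta+h\gamma_i$ with distinct pairs $(\beta,h)$ are strictly ordered in a fixed way for large $i$.

For (1) we may assume $\delta_M>0$. Write $g=\sum g_kP^k$ with $\deg g_k<\deg P$. The non-zero terms have the distinct effective degrees $k\delta_M$. So one of them has strictly least value at $c_i$ for all large $i$, and it has the same effective degree as $g$.

For (2), clear denominators and write $g=\sum g_kt^k$ with $g_k\in M[X]$. Then $vg(c_i)=\min_k(vg_k(c_i)+k\,vt)$, so $\delta(g)=\delta(g_k)$ for some $k$.

For (3), $P$ is irreducible and has a root $a$ which is a limit. As $M$ is henselian, the conjugates of $a$ are also limits, so $\delta(P)=\deg P$. If $g\neq0$ and $\deg g<\deg P$, then $\ini g(a)\in\gr M$ by Lemma \ref{eval}. Hence $M(a)|M$ is immediate, and its degree is a power of $p$.\qed

\begin{defi}
For $K\subset M\subset F$, the \textbf{effective degree of $\boldsymbol{\mathcal C}$ in $\boldsymbol{F|M}$} is the index:
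\[\delta(F|M)=[\delta_F\mathbb Z:\delta_M\mathbb Z].\]
\end{defi}

It equals $\delta_M/\delta_F$ if $\delta_M>0$. It is $1$ if $\delta_M=\delta_F=0$, and $\infty$ if $\delta_M=0<\delta_F$. If $\mathcal C$ has a limit in $F$ and a limit key polynomial over $M$, it is the usual effective degree of this polynomial.

\section{Generic limits}

From now on, $K$ is henselian. Let $\mathcal C$ be a continuous family over $K$. Choose an ultrafilter on $I$ containing the final segments, and denote the corresponding ultrapowers by $K^*\subset F^*\subset\Omega^*$. The class $x\in K^*$ of $(c_i)$ is a limit of $\mathcal C$, which we call its \textbf{generic limit}. The class $\gamma$ of $(\gamma_i)$ is not torsion modulo $v\Omega$, because the $\gamma_i$ are distinct.

\begin{lem}\label{generic}
Let $K\subset M\subset\Omega$. Then $x$ is transcendental over $M$, the field $M(x)$ has the same residue field as $M$, and:
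\[vM(x)=vM\oplus\mathbb Z\,\delta_M\gamma.\]
Moreover, $\delta_{M^h}=\delta_M$.
\end{lem}
\pf By Lemma \ref{eval}, $\ini g(x)=u_g\tau^{\delta(g)}$ for all non-zero $g\in M[X]$, where $\tau\in\gr K^*$ has degree $\gamma$ and does not depend on $g$. With Lemma \ref{basic}(1), this proves the first assertions. Since $M(x)\subset M^h(x)\subset M(x)^h$, the fields $M(x)$ and $M^h(x)$ have the same value group. This gives $\delta_{M^h}=\delta_M$.\qed

\medskip
Put $E=K(x)^h$. It is contained in the henselian field $K^*$. We have $F(x)\subset FE\subset F(x)^h$, so $FE$ has the same residue field as $F$, and:
\begin{equation}\label{index}
[v(FE):vF+vE]=\delta(F|K).
\end{equation}

\begin{lem}\label{step}
Let $V$ be a non-zero finite dimensional $K$-subspace of $F$.
\begin{enumerate}
\item $\dim_EVE=\dim_KV$.
\item Let $e_1,\dots,e_r\in F$ be independent over $K$, and let $\xi_1,\dots,\xi_s\in(FE)^\times$ have distinct values modulo $vF+vE$. Then the $e_j\xi_k$ are independent over $E$.
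\item $\rho_E(VE)\leqslant\delta(F|K)\,\rho_K(V)$.
\end{enumerate}
\end{lem}
\pf Linear independence over $K$ and independence over $K$ are first order properties of a tuple in the pair $(F,K)$. By \L o\'s's theorem, they persist over $K^*$, hence over $E$. This gives (1). It also shows that the non-zero $E$-linear combinations of the $e_j$ have their values in $vF+vE$, and (2) follows.

For (3), let $y_1,\dots,y_m\in VE$ be independent over $E$, with values in one class modulo $vF+vE$. By \eqref{index}, it suffices to show that $m\leqslant\rho_K(V)$. After multiplying the $y_j$ by elements of $E$, we may assume that their values are congruent modulo $vF$. As $FE$ and $F$ have the same residue field, there are $w_j\in F$ with $\ini y_j=\ini w_j\cdot\ini y_1$. The $w_j$ are independent over $K$, hence over $K^*$. Therefore the $y_j$ are independent over $K^*$. They lie in the ultrapower of $V$, so by \L o\'s's theorem $V$ contains $m$ elements independent over $K$.\qed

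\begin{defi}
A \textbf{tower of generic limits} over $K$ is a finite sequence:
\[K=K_0\subset K_1\subset\dots\subset K_n,\qquad K_i=K_{i-1}(x_i)^h,\]
where $x_i$ is the generic limit of a continuous family $\mathcal C_i$ over $K_{i-1}$. At each step the ambient field $\Omega$ is replaced by its ultrapower. For $K\subset M\subset F$ we put $M_i=MK_i$ and $F_i=FK_i$, and we denote by $\delta_i(F|M)$ the effective degree of $\mathcal C_i$ in $F_{i-1}|M_{i-1}$. The tower is \textbf{complete for} $\boldsymbol F$ if $d(F_n|K_n)=1$.
\end{defi}

\begin{rem}\label{induced}
By Lemma \ref{basic}, $\delta_i(F|K)$ is a power of $p$ or $\infty$, and:
\begin{equation}\label{mult}
\delta_i(F|K)=\delta_i(F|M)\,\delta_i(M|K).
\end{equation}
The same families define a tower over $M^h$, whose fields are the $M_i^h$. By Lemma \ref{generic}, its effective degrees in $F^h|M^h$ are the $\delta_i(F|M)$.
\end{rem}

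\section{Defect and effective degree}

\begin{lem}\label{bounds}
Consider a tower of generic limits over $K$, and put $\Delta=\prod_{i=1}^n\delta_i(F|K)$.
\begin{enumerate}
\item For each positive integer $s\leqslant\Delta$, there is a non-zero finite dimensional subspace $U\subset F$ such that $s\,\rho_K(W)\leqslant\dim_KUW$ for every finite dimensional subspace $W\subset F$.
\item $\Delta\leqslant d(F|K)$, with equality if the tower is complete for $F$.
\end{enumerate}
\end{lem}
\pf Apply \eqref{index} and Lemma \ref{step}(2) at each step, and take products. We get $\xi_1,\dots,\xi_s\in F_n$ such that the $e_j\xi_k$ are independent over $K_n$ whenever the $e_j\in F$ are independent over $K$. This property survives multiplication of the $\xi_k$ by a common denominator. So we may assume that they lie in $UK_n$ for some finite dimensional $U\subset F$. Then:
\[s\,\rho_K(W)\leqslant\rho_{K_n}(UWK_n)\leqslant\dim_KUW.\]
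This proves (1). Taking $W=U^N$, we obtain $\dim U^{N+1}\geqslant\frac{s}{d(F|K)}\dim U^N$. Since $\dim U^N$ grows at most polynomially, $s\leqslant d(F|K)$.

If the tower is complete, Lemma \ref{step} gives $\dim_KV=\rho_{K_n}(VK_n)\leqslant\Delta\,\rho_K(V)$ for every $V$. Hence $d(F|K)\leqslant\Delta$.\qed

\medskip
The main point is that a non-trivial defect is always detected by some tower.

\begin{prop}\label{detect}
If $d(F|K)>1$, there is a tower of generic limits in which some $\delta_i(F|K)$ is greater than $1$.
\end{prop}
\pf Choose $V$ of least dimension with $\rho_K(V)<\dim V$. Write $V=V_0\oplus Kf$, where $V_0$ has a basis $e_1,\dots,e_r$ which is independent over $K$. Then $\gr V=\gr V_0$, so the set $v(f-V_0)$ has no maximum. Choose a well ordered, strictly increasing and cofinal family in this set:
\[s_i=v\Big(f-\sum_{j=1}^rc_{j,i}e_j\Big),\qquad c_{j,i}\in K.\]
As the $e_j$ are independent, the balls $B_{j,i}=\{y\mid v(y-c_{j,i})\geqslant s_i-ve_j\}$ decrease with $i$. Say that the index $j$ is \emph{solved} in an extension $M$ of $K$ if $\bigcap_iB_{j,i}$ has a point in $M$. If $j$ is not solved in $K$, each $c_{j,i}$ lies outside some later ball. Then a cofinal subfamily $\mathcal D_j$ of $(c_{j,i})_i$ is a continuous family, and its limits are exactly the points of $\bigcap_iB_{j,i}$.

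If $y_j\in\bigcap_iB_{j,i}$ for every $j$, then $v(f-\sum y_je_j)>s_i$ for all $i$. For $y_j\in K$ the converse holds, by independence. Hence some index is unsolved in $K$ if and only if:
\begin{equation}\label{star}
\text{every element of $f-V_0$ has value less than some $s_i$.}
\end{equation}
This is the case here. Take the generic limit $x$ of $\mathcal C=\mathcal D_{j_0}$ for an unsolved index $j_0$, and put $E=K(x)^h$. If $\delta(F|K)>1$ we are done. So assume that $\delta_K(\mathcal C)=\delta_F(\mathcal C)=h$.

We claim that some index is still unsolved in $E$. This suffices. Indeed, the $e_j$ remain independent over $E$, so the same data satisfy \eqref{star} for $FE|E$. As $j_0$ is solved in $E$, we conclude by induction on the number of unsolved indices.

Suppose on the contrary that all indices are solved in $E$.

If $h=0$, then $v(FE)=vF$. So some element of $f-V_0K^*$ has a value $\beta\in vF\cup\{\infty\}$ greater than all the $s_i$. By \L o\'s's theorem, some element of $f-V_0$ has value $\beta$. This contradicts \eqref{star}.

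If $h>0$, let $a\in\overline K$ be a root of a limit key polynomial of $\mathcal C$ over $K$. It is a limit of $\mathcal C$, and $[K(a):K]=h$. The element $t=x-a$ has value $\gamma$, which is not torsion modulo $vK(a)$, and $E\subset K(a,t)^h$. Let $j$ be unsolved in $K$. Since $\mathcal D_j$ has a limit in $E$, Lemmas \ref{basic}(2) and \ref{generic} give:
\[\delta_{K(a)}(\mathcal D_j)=\delta_{K(a,t)}(\mathcal D_j)=\delta_{K(a,t)^h}(\mathcal D_j)=1.\]
So $\mathcal D_j$ has a limit in the henselian field $K(a)$. Thus every index $j$ is solved by an element $g_j(a)$, with $g_j\in K[X]$ and $\deg g_j<h$. Put:
\[g=f-\sum_{j=1}^rg_je_j\in F[X].\]
Then $g\neq0$, and $vg(a)>s_i$ for all $i$. The integer $\delta(g)$ is a multiple of $\delta_F(\mathcal C)=h$, and $\delta(g)\leqslant\deg g<h$. Hence $\delta(g)=0$. By Lemma \ref{eval}, $vg(c)=vg(a)$ for some member $c$ of $\mathcal C$. As $g(c)\in f-V_0$, this contradicts \eqref{star}.\qed

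\begin{thm}\label{main}
Let $F|K$ be any extension of valued fields, with $K$ henselian.
\begin{enumerate}
\item For every tower of generic limits over $K$:
\[d(F|K)=d(F_n|K_n)\prod_{i=1}^n\delta_i(F|K).\]
\item If $d(F|K)$ is finite, every tower can be prolonged into one which is complete for $F$, and every complete tower satisfies:
\[d(F|K)=\prod_{i=1}^n\delta_i(F|K).\]
\item In all cases, $d(F|K)$ is the supremum of these products over all towers. It is therefore a power of $p$ or $\infty$.
\end{enumerate}
\end{thm}
\pf Let $\Delta$ be the product for the given tower. Let $\Delta'$ be the supremum of the products for the towers over $K_n$, computed in $F_n|K_n$. By Lemma \ref{bounds}(2), $d(F|K)\geqslant\Delta\Delta'$.

If $\Delta\Delta'$ is finite, then $\Delta'$ is attained by some prolongation $K_n\subset\dots\subset K_m$. All the effective degrees of any further prolongation equal $1$, so $d(F_m|K_m)=1$ by Proposition \ref{detect}. Lemma \ref{bounds}(2) now gives $d(F|K)=\Delta\Delta'$. This equality is trivial if $\Delta\Delta'=\infty$.

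We have proved (2). The case $n=0$ gives (3). Finally, (3) applied to $F_n|K_n$ says that $\Delta'=d(F_n|K_n)$, which gives (1).\qed

\begin{coro}\label{submult}
We have $d(F^h|K)=d(F|K)$. If $K\subset M\subset F$, then:
\[d(M|K)\leqslant d(F|K)\leqslant d(F|M)\,d(M|K).\]
\end{coro}
\pf The first inequality holds by definition. The rest follows from Theorem \ref{main}(3) and Remark \ref{induced}.\qed

\begin{coro}\label{sandwich}
If $d=d(F|K)$ is finite, there is a non-zero finite dimensional subspace $U\subset F$ such that, for every finite dimensional subspace $W\subset F$:
\[\dim_KW\leqslant d\,\rho_K(W)\leqslant\dim_KUW.\]
If $F|K$ is finite, with ramification index $e$ and residue degree $f$, then $d=[F:K]/ef$.
\end{coro}
\pf Apply Lemma \ref{bounds}(1) to a complete tower. For the last assertion take $W=F$, for which $\rho_K(F)=ef$.\qed

\begin{ex}\label{delon}
The following construction is modelled on Delon's example (see \cite{Del}, \cite{Kmax}). Let $k=\mathbb F_p$, and let $u,w\in k[[t]]$ be algebraically independent over $k(t)$. Put $b=u^p+tw^p$, and let $K$ be the relative algebraic closure of $k(t,b)$ in $k((t))$. It is henselian, and $w$ is transcendental over $K$. Put:
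\[F=K(t^{1/p},b^{1/p}).\]
Since $b^{1/p}=u+t^{1/p}w$ does not lie in $K(t^{1/p})$, we have $[F:K]=p^2$. Also $e=p$ and $f=1$, so $d(F|K)=p$.

Every continuous family over $K$ converges in $k((t))$, either to an element of $K$ or to a transcendental element. So its effective degree in $F|K$ is $1$, and no tower of length one detects the defect. Let $\mathcal C_1$ converge to $w$. Then $K_1$ may be identified with $K(w)^h$, and $u\notin K_1$ by Lemma \ref{step}(1). Let $\mathcal C_2$ converge to $u$. Its limit key polynomial is $X^p-b+tw^p$ over $K_1$, and $X-b^{1/p}+t^{1/p}w$ over $F_1$. The formula reads $d(F|K)=1\times p$.
\end{ex}

\begin{ex}\label{notmult}
Keep the same notation. As $v$ is trivial on $k$, there is no continuous family over $k$, so $d(F|k)=d(K|k)=1$. But $d(F|K)=p$. Thus the second inequality of Corollary \ref{submult} can be strict, and Theorem \ref{main} does not reduce to a product over simple subextensions.
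\end{ex}

\section{Key polynomials in one and several variables}

Let $\mu$ be a valuation of $K[X_1,\dots,X_r]$ which extends that of the henselian field $K$, with support $\mathfrak p=\mu^{-1}(\infty)$. Let $A=K[X_1,\dots,X_r]/\mathfrak p$, let $F$ be its valued field of fractions, and let $n=\dim A$. Denote by $W_N\subset A$ the image of the polynomials of degree at most $N$.

\begin{prop}\label{hilbert}
With $d=d(F|K)$, we have:
\[\lim_{N\to\infty}\frac{\rho_K(W_N)}{\dim_KW_N}=\frac1d.\]
If $d$ is finite, then $\rho_K(W_N)=\frac1d\dim_KW_N+O(N^{n-1})$.
\end{prop}
\pf Up to a non-zero factor, a finite dimensional subspace $U$ of $F$ is contained in some $W_c$. For large $N$, $\dim W_N$ is a polynomial of degree $n$ in $N$. Hence:
\[\dim UW_N\leqslant\dim W_{N+c}=\dim W_N+O(N^{n-1}).\]
If $d$ is finite, apply Corollary \ref{sandwich}. Otherwise, Theorem \ref{main}(3) and Lemma \ref{bounds}(1) show that the upper limit of the quotient is at most $1/s$ for every $s$.\qed

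\medskip
Fix a monomial order which refines the total degree. A monomial is \textbf{standard} if it is not the leading monomial of an element of $\mathfrak p$. We call a standard monomial $m$ a \textbf{limit monomial} if the values of the monic polynomials with leading monomial $m$ have no maximum. In one variable, this happens in the degree of each infinite family of key polynomials without last element.

\begin{coro}\label{density}
Among the standard monomials of degree at most $N$, the proportion of limit monomials tends to $1-1/d(F|K)$. This limit does not depend on the monomial order, and it is one of the numbers:
\[0,\quad 1-\frac1p,\quad 1-\frac1{p^2},\quad\dots,\quad 1.\]
It is $0$ only if there is no limit monomial at all.
\end{coro}
\pf Let $m$ be standard. Let $V'\subset A$ be the span of the smaller standard monomials, and $V=V'\oplus Km$. For $Q\in m+V'$, we have $\ini Q\notin\gr V'$ if and only if the value of $Q$ is maximal in $m+V'$. In that case $\gr V=\gr V'\oplus(\gr K)\ini Q$. If there is no such $Q$, then $\gr V=\gr V'$. So $\rho_K(W_N)$ counts the standard monomials of degree at most $N$ which are not limit monomials. In particular, one limit monomial forces $d(F|K)>1$. Now apply Proposition \ref{hilbert} and Theorem \ref{main}(3).\qed

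\medskip
Suppose now that $r=1$. We use the theorem of Mac Lane and Vaqui\'e \cite{Vext}, in the form given in \cite{Nart}. There is a chain $\mu_0<\mu_1<\dots\leqslant\mu$ of ordinary or limit augmentations, with key polynomials $\phi_j$ of degrees $1=m_0<m_1<\cdots$ and $\mu_j(\phi_j)=\mu(\phi_j)$, such that one of the following holds:
\begin{enumerate}
\item[(a)] the chain is finite and its last term $\mu_l$ is $\mu$;
\item[(b)] the chain is finite, with last term $\mu_l$, and $\mu$ is the stable limit of a continuous family of key polynomials of degree $m_l$;
\item[(c)] the chain is infinite and $\mu$ is its stable limit.
\end{enumerate}
At a limit step $\mu_j<\mu_{j+1}$, the continuous family has degree $m_j$, and the polynomials of degree less than $m_{j+1}$ are stable. As $K$ is henselian, the effective degree of $\phi_{j+1}$ is $m_{j+1}/m_j$ (see \cite{SS}, \cite{NN}). We call it the effective degree of the family. The last family in case (b) has no limit key polynomial, and we give it effective degree $\infty$.

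\begin{thm}\label{simple}
For every simple extension $F|K$, algebraic or transcendental, $d(F|K)$ is the product of the effective degrees of the continuous families in the chain of $\mu$.
\end{thm}
\pf We follow the count of \cite{Vdef}. Let $V_j=W_{m_j-1}$ and $q_j=m_j/\rho_K(V_j)$, so that $q_0=1$.

At an ordinary step, $\mu=\mu_j$ on $V_{j+1}$. Thus $\gr V_{j+1}$ is the direct sum of the $(\ini\phi_j)^k\gr V_j$ for $0\leqslant k<m_{j+1}/m_j$, and $q_{j+1}=q_j$.

At a limit step, each $g\in V_{j+1}$ is stable. So it has the same initial form as its remainder modulo a sufficiently late key polynomial of the family. Thus $\gr V_{j+1}=\gr V_j$, and $q_{j+1}=q_jm_{j+1}/m_j$.

It remains to apply Proposition \ref{hilbert}. In case (c), $d(F|K)=\lim q_j$. In case (b), all polynomials are stable, so $\gr A=\gr V_l$ and $d(F|K)=\infty$. In case (a), either $F=V_l$, or $\gr W_{Nm_l-1}=\bigoplus_{k<N}(\ini\phi_l)^k\gr V_l$ for all $N$. Either way $d(F|K)=q_l$.\qed

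\medskip
When $F|K$ is algebraic, Theorem \ref{simple} is the formula of \cite{SS}.

\section{Function fields and defectless fields}

A family $T\subset F$ is \textbf{valuation transcendental} over $K$ if it consists of elements whose values are rationally independent modulo $vK$, and of units whose residues are algebraically independent over the residue field of $K$. A finitely generated extension $F|K$ is \textbf{without transcendence defect} if $F|K(T)$ is finite for such a family. We use the generalized stability theorem \cite[Theorem 1.1]{Kstab}, only over algebraically closed fields: if $C$ is algebraically closed and $T$ is finite and valuation transcendental over $C$, then every finite extension of $C(T)$ has defect $1$.

We first compare $d(F|K)$ with the defect of \cite{KN}. For one variable, see also \cite{GMP}.

\begin{prop}\label{abhyankar}
If $T$ is finite and valuation transcendental over $K$, and $F|K(T)$ is finite, then $d(F|K)=d(F|K(T))$.
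\end{prop}
\pf The monomials in $T$ are independent over $K$, so $d(K(T)|K)=1$ by Proposition \ref{hilbert}. Corollary \ref{submult} gives $d(F|K)\leqslant d(F|K(T))$.

By the stability theorem, $F\overline K$ contains $q$ elements independent over $\overline K(T)$, where $q=[(F\overline K)^h:\overline K(T)^h]$. For a large enough finite extension $L|K$, these elements lie in $FL$, and $[(FL)^h:L(T)^h]=q$. So $d(FL|L(T))=1$. The extension $L(T)|K(T)$ has the same ramification index and residue degree as $L|K$. By multiplicativity of the classical defect:
\[d(FL|F)\,d(F|K(T))=d(L(T)|K(T))\leqslant d(L|K).\]
On the other hand, for a tower which is complete for $L$, Remark \ref{induced} and Theorem \ref{main} give:
\[d(L|K)=\prod_i\delta_i(L|K)\leqslant\prod_i\delta_i(FL|F)\,\delta_i(F|K)\leqslant d(FL|F)\,d(F|K).\]
Hence $d(F|K(T))\leqslant d(F|K)$.\qed

\medskip
We now drop the hypothesis on the transcendence defect. We need two standard facts on algebraically closed non-trivially valued fields (see \cite{vdD}). Their theory eliminates quantifiers in the language of rings with the relation $vx\leqslant vy$. Moreover, each element of the henselization of a subfield is definable over this subfield. Formulas are interpreted in the ambient field.

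\begin{lem}\label{closed}
Let $C'|C$ be an immediate extension of algebraically closed non-trivially valued fields. If all the effective degrees $\delta_i(C'|C)$ of a tower over $C$ are finite, then they all equal $1$.
\end{lem}
\pf We prove by induction on $i$ that $\delta_j(C'|C)=1$ for $j\leqslant i$, and that:
\begin{quote}
$(S_i)$ every formula with parameters in $C_i$ which is satisfied by a tuple of $C'$ is satisfied by a tuple of $C$.
\end{quote}
Quantifier elimination gives $(S_0)$. Assume both statements for $i$. Then $vC_i'=vC_i$ by Lemma \ref{generic}. Put $\Gamma=\mathbb QvC_i\cup\{\infty\}$. Comparison with an element of $\Gamma$ can be expressed with parameters in $C_i$. Write $\mathcal C_{i+1}=(c_k)$, with values $\gamma_k$ and generic limit $x$, and put $h=\delta_{C_i}$. If $h>0$, let $P$ be a limit key polynomial over $C_i$. All its roots are limits.

We first show that $\delta_{C_i'}=h$. If $h=0$, this is the finiteness hypothesis. Otherwise, suppose that some $g\in C_i'[X]$ has $0<\delta(g)<h$. After clearing denominators, $g=G(\mathbf f,X)$, where $G\in C_i[\mathbf Y,X]$ and $\mathbf f$ is a tuple of $C'$. There are an index $k$ and some $\beta\in\Gamma$, greater than all the $\gamma_l$, such that $\mathbf f$ satisfies:
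\begin{quote}
$G(\mathbf Y,X)\neq0$ and, for some root $a$ of $P$, it has exactly $\delta(g)$ roots $b$ with $v(b-a)\geqslant\gamma_k$, counted with multiplicity, all of which satisfy $v(b-a)\geqslant\beta$.
\end{quote}
By $(S_i)$, a tuple $\mathbf f'$ of $C$ satisfies this formula. Then $G(\mathbf f',X)\in C_i[X]$ has effective degree $\delta(g)$, which is not a multiple of $h$. This contradicts Lemma \ref{basic}(1).

We now prove $(S_{i+1})$. As $C_{i+1}=C_i(x)^h$, it suffices to consider a true statement $\varphi(\mathbf f,x)$, where $\varphi$ has parameters in $C_i$ and $\mathbf f$ is a tuple of $C'$. We look for a formula $\psi(X)$ over $C_i$ which is satisfied by $x$ and implies $\varphi(\mathbf f,X)$. The latter is equivalent to a boolean combination of inequalities $vg(X)\leqslant vg'(X)$, with $g,g'\in C'_i[X]$.

If $h=0$, the non-zero polynomials which occur have effective degree $0$. By Lemma \ref{eval}, we may take for $\psi$ the formula $v(X-c_k)\geqslant\gamma_k$, with $k$ large.

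If $h>0$, let $\psi$ say that $\gamma_k\leqslant v(X-a)<\beta$ for some root $a$ of $P$, where $\beta\in\Gamma$ is greater than all the $\gamma_l$. It is satisfied by $x$, since $v(x-a)$ is the class of $(\gamma_l)$ in the ultrapower. Factor the non-zero polynomials $g$ which occur. For $k$ large and $\beta$ small, $\psi$ implies:
\[vg(X)=\beta_g+\delta(g)\,v(X-a),\qquad\beta_g\in vC_i.\]
So each inequality is either constant, or compares $v(X-a)$ with a fixed element of $\Gamma$. After increasing $k$ and decreasing $\beta$, none of these finitely many elements lies in $[\gamma_k,\beta)$. Then $\psi$ implies $\varphi(\mathbf f,X)$.

In both cases, apply $(S_i)$ to the formula $\forall X\,(\psi(X)\rightarrow\varphi(\mathbf Y,X))$. We obtain a tuple $\mathbf f'$ of $C$ such that $\varphi(\mathbf f',x)$ holds.\qed

\begin{thm}\label{stability}
Let $F|K$ be any extension of valued fields, with $K$ henselian. If $d(F|K)$ is finite, there is a finite extension $L|K$ such that $d(F|K)=d(L|K)$.
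\end{thm}
\pf We may assume that $d(F|K)>1$. Then $p>1$, and $v$ is non-trivial on $K$. Fix a tower which is complete for $F$. Let $T\subset F$ be a maximal valuation transcendental family, and put $C=\overline{K(T)}$ and $C'=\overline F$. The extension $C'|C$ is immediate.

Each finite dimensional $\overline K$-subspace of $C$ lies in a finite extension of $\overline K(T')$, for a finite subfamily $T'$ of $T$. By Proposition \ref{abhyankar} and the stability theorem, $d(C|\overline K)=1$. So $\delta_i(C|\overline K)=1$ for all $i$.

Since $C'|F$ is algebraic, $\delta_i(C'|F)$ is finite. By \eqref{mult}, so are $\delta_i(C'|K)$ and $\delta_i(C'|C)$. Lemma \ref{closed} gives $\delta_i(C'|C)=1$. Therefore:
\[\delta_i(F|K)\leqslant\delta_i(C'|K)=\delta_i(\overline K|K).\]
Choose a finite normal extension $N|K$ such that, for each $i$ with $\delta_{\overline KK_{i-1}}(\mathcal C_i)>0$, the field $NK_{i-1}$ contains the coefficients of a limit key polynomial of $\mathcal C_i$ over $\overline KK_{i-1}$. Then $\delta_i(\overline K|K)=\delta_i(N|K)$ for all $i$, and $d(F|K)\leqslant d(N|K)$ by Theorem \ref{main}.

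By Sylow's theorem, $N|K$ consists of an extension of degree prime to $p$ followed by extensions of degree $p$. Along this chain the defect starts at $1$, and is multiplied by $1$ or $p$ at each step. As $d(F|K)$ is a power of $p$, it is the defect of an intermediate field $L$.\qed

\medskip
It is shown in \cite{SS} that a defectless field of rank one needs no limit key polynomials in one variable. The next statement is the counterpart of this fact in any rank and any number of variables.

\begin{coro}
For a henselian field $K$, the following are equivalent:
\begin{enumerate}
\item $K$ is defectless;
\item every valued field extension of $K$ has defect $1$ or $\infty$;
\item for every $r$ and every valuation of $K[X_1,\dots,X_r]$ extending $v$, either there is no limit monomial or the limit monomials have density $1$.
\end{enumerate}
\end{coro}
\pf Theorem \ref{stability} shows that (1) implies (2), and Corollary \ref{density} shows that (2) implies (3). A finite extension of $K$ is a quotient of a polynomial ring and has finite defect. So (3) implies (1), again by Corollary \ref{density}.\qed

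\end{document}
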